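\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\H{\mathcal{H}}
\newcommand\G{\mathcal{G}}
\newcommand\U{\mathcal{U}}
\newcommand\W{\mathcal{W}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\numberwithin{equation}{section}

\title[Control of the Benjamin--Ono equation]{A short proof of the control and stabilization of the Benjamin--Ono equation in $L^2(\mathbb T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laurent, Linares and Rosier showed that the periodic Benjamin--Ono equation is globally controllable and exponentially stabilizable in $L^2(\T)$. We give a short self-contained proof, including the Cauchy theory on which the result rests. A variant of Tao's gauge transform, which can be inverted for data of any size, solves a cubic Schr\"odinger equation with no loss of derivative. The only dispersive input is then the $L^4$ Strichartz estimate. Bourgain spaces, propagation theorems and complete integrability are not used.
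\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Benjamin--Ono (BO) equation with a source term on $\T=\R/2\pi\Z$,
\begin{equation}\label{BO}
u_t+\H u_{xx}-uu_x=f,\qquad u(0)=u_0 .
\end{equation}
The data and the unknown are real, and $\H$ is the Fourier multiplier with symbol $-i\,\mathrm{sgn}\,k$. We write $[u]$ for the mean and $\|u\|$ for the $L^2$ norm, both with respect to $dx/2\pi$.

When $f=0$, the equation describes long internal waves \cite{Ben,Ono} and preserves the volume $[u]$ and the energy $\|u\|^2$. Its well-posedness in $L^2(\T)$ was proved by Molinet \cite{Mol} and revisited by Molinet and Pilod \cite{MP}, by means of Tao's gauge transform \cite{Tao} and Bourgain spaces. Complete integrability has since given well-posedness in $H^s$ for all $s>-1/2$ \cite{GK,GKT,KLV}.

Fix a smooth function $a\ge0$ with $\int_\T a\,dx=1$, and let $\omega=\{a>0\}$. As in the work of Russell and Zhang \cite{RZ} on the KdV equation, the source is taken to be
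\[
f=\G h:=a\Big(h-\int_\T ah\,dx\Big),
\]
so that it acts in $\omega$ and preserves the volume. Note that $\G^*=\G$ and $\G1=0$. There are two basic questions.

\textbf{Control.} Can $h$ be chosen so as to drive a given state $u_0$ to a given state $u_1$?

\textbf{Stabilization.} Is there a feedback which makes every solution converge to its mean?

The first answers were given by Linares and Ortega for the linearized equation, and by Linares and Rosier for the full equation with a smoothing feedback.

\begin{TA}[\cite{LO}]
For the equation $u_t+\H u_{xx}=\G h$, two states of $H^s(\T)$, $s\ge0$, with the same mean can be joined in any time. The feedback $h=-\G^*u$ gives exponential convergence to the mean.
\end{TA}

\begin{TB}[\cite{LR}]
With the feedback $h=-|\partial_x|\G u$, the vanishing viscosity solutions of \eqref{BO} with zero mean decay exponentially in $L^2(\T)$. Small states of $H^s(\T)$, $1/2<s\le2$, with zero mean can be joined in any time.
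\end{TB}

Laurent, Linares and Rosier \cite{LLR} then answered both questions in $L^2(\T)$ for data of any size. Our aim is a simpler proof of their two main results, which we now state. A \emph{solution} on $[0,T]$ will always mean a real function in
\[
S_T=L^\infty(0,T;L^2(\T))\cap L^4((0,T)\times\T)
\]
that satisfies the equation in the sense of distributions.

\begin{theorem}\label{control}
Consider states $u_0,u_1\in L^2(\T)$ with $[u_0]=[u_1]$.
\begin{itemize}
\item[(i)] (Small data) Given $T>0$, there is $\delta>0$ such that, whenever $\|u_0\|,\|u_1\|\le\delta$, some $h\in L^2(0,T;L^2(\T))$ makes the solution of \eqref{BO} with $f=\G h$ satisfy $u(T)=u_1$.
\item[(ii)] (Large data) Given $\rho>0$, there is $T=T(\rho)$ for which such a control exists whenever $\|u_0\|,\|u_1\|\le\rho$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{stab}
There are a constant $\lambda>0$ and a nondecreasing function $C$ such that, for every $u_0\in L^2(\T)$, the solution of
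\begin{equation}\label{damped}
u_t+\H u_{xx}-uu_x=-\G\G^*u,\qquad u(0)=u_0,
\end{equation}
obeys $\|u(t)-[u_0]\|\le C(\|u_0\|)\,e^{-\lambda t}\,\|u_0-[u_0]\|$ for all $t\ge0$.
\end{theorem}

\begin{remark}
In \cite{LLR} the rate $\lambda$ is a function of $\|u_0\|$. Here it depends only on $a$. Subsection \ref{rate} is needed for this point alone.
\end{remark}

Both theorems rest on the following Cauchy theory, which is also proved below. Let $L^2_0$ be the space of real functions of $L^2(\T)$ with zero mean.

\begin{theorem}\label{wp}
Let $T>0$, $u_0\in L^2(\T)$ and $f\in L^1(0,T;L^2_0)$. Then \eqref{BO} has exactly one solution. It belongs to $C([0,T];L^2(\T))$, has constant mean, and satisfies
\begin{equation}\label{energy}
\|u(t)\|^2=\|u_0\|^2+2\int_0^t\langle f,u\rangle\,ds .
\end{equation}
For fixed $[u_0]$, the map $(u_0,f)\mapsto u\in S_T$ is Lipschitz on bounded sets. Problem \eqref{damped} also has exactly one solution on every $[0,T]$.
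\end{theorem}

\begin{remark}
The solutions constructed in \cite{LLR} lie in $S_T$, so they coincide with ours. The uniqueness class there also requires Tao's gauge to lie in a Bourgain space. That auxiliary regularity is neither needed nor reproved here.
\end{remark}

The proof runs as follows. After a normalization, the equation is $v_t+\H v_{xx}=(v^2)_x+g$ with $[v]=0$. Let $P_\pm$ be the projections on positive and negative frequencies, and let $E=e^{-i\partial_x^{-1}v}$. Tao's gauge is a multiple of $P_+(Ev)$. We use instead
\[
z=P_+(E\,P_+v).
\]
This unknown has three advantages.

First, for $g=0$ it solves
\[
z_t-iz_{xx}=-2P_+\big(E\,P_-\partial_x|P_+v|^2\big)+i\|v\|^2z .
\]
The projections force $E$ to carry the highest frequency, so the derivative can be moved onto $E$, and $|E_x|=|v|$. The right side is therefore estimated like that of the cubic Schr\"odinger equation. Second, a Wiener--Hopf factorization recovers $P_+v$ from $z$, with no smallness condition and no frequency cut-off. Third, on a short time interval $z$ is close to a free wave, while free waves of high frequency equidistribute on any time interval, however short. This replaces the propagation of compactness used in \cite{LLR}, and gives one observability inequality for large data, small data and the linear equation.

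The closest antecedents of this change of unknown are normal form arguments. Ifrim and Tataru \cite{IT} reduce BO on the line to cubic equations by a normal form and a paradifferential gauge. Kishimoto \cite{Kis} and Mosincat and Pilod \cite{MoP} apply two normal form reductions after Tao's gauge, to prove unconditional uniqueness at positive regularity. If $w=\partial_xP_+E$, then $z=iw-P_+(\partial_x^{-1}w\,P_-v)$, which is in substance the outcome of the first reduction in \cite{MoP}. What we add is that this unknown and its equation have the closed forms above, and that they suffice at the $L^2$ level. The general control scheme (duality, compactness and uniqueness, time reversal) is classical and is that of \cite{LLR}. Other borrowed arguments are credited where they occur. Apart from textbook facts, the only result quoted without proof is the Christ--Kiselev lemma.

Section 2 contains the basic inequalities and the gauge transform. Section 3 derives the nonlinear estimates and Theorem \ref{wp}. Local control is treated in Section 4 and observability in Section 5. Section 6 deals with stabilization and the control of large data. The bilinear estimate is proved in the Appendix.

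\section{Notations and Preliminary Estimates}

Norms on $\T$ refer to $dx/2\pi$. We write $L^q_TX=L^q(0,T;X)$ and $L^q_{T,x}=L^q_TL^q$, and give $S_T$ the sum of its two norms. The operators $P_+$, $P_-$ and $\Pi_N$ project on the frequencies $k\ge1$, $k\le-1$ and $|k|\le N$. By M.~Riesz's theorem they are bounded on $L^q$, $1<q<\infty$, uniformly in $N$. The primitive with zero mean is denoted by $\partial_x^{-1}$. Recall that $L^1\subset H^{-1}$, that multiplication is continuous from $H^1\times H^{-1}$ to $H^{-1}$, and that
\begin{equation}\label{agmon}
\|\phi\|_{L^\infty}\le C\|\phi\|^{1/2}\|\phi_x\|^{1/2}\le C\|\phi_x\|\qquad\text{if }[\phi]=0 .
\end{equation}
The groups $\U(t)=e^{-t\H\partial_x^2}$ and $\W(t)=e^{it\partial_x^2}$ have symbols $e^{-itk|k|}$ and $e^{-itk^2}$, so $P_+\U(t)=\W(t)P_+$.

A solution of \eqref{BO} with $f\in L^1_TL^2_0$ has $u_t\in L^1_TH^{-2}$. It is thus weakly continuous in $L^2$, and $\mu=[u(t)]$ is constant. The substitution
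\begin{equation}\label{galilei}
v(x,t)=\tfrac12\big(u(x-\mu t,t)-\mu\big),\qquad g(x,t)=\tfrac12f(x-\mu t,t)
\end{equation}
turns \eqref{BO} into
\begin{equation}\label{v}
v_t+\H v_{xx}=(v^2)_x+g,\qquad v(t)\in L^2_0,\quad g\in L^1_TL^2_0 .
\end{equation}
To a solution of \eqref{v} we attach its size and its linear part,
\[
M=\|v\|_{L^\infty_TL^2}+\|g\|_{L^1_TL^2},\qquad
v^L(t)=\U(t)v(0)+\int_0^t\U(t-s)g(s)\,ds .
\]
Throughout, $R\ge1$ is an upper bound for $T$ and $M$, and $A\lesssim B$ means $A\le CB$ with $C$ \emph{depending only on $R$}.

\subsection{Linear and bilinear estimates}

The first lemma goes back to Zygmund \cite{Zyg} and Bourgain \cite{Bou}.

\begin{lemma}\label{strichartz}
If $0<T\le R$ and $\psi(t)=\W(t)\psi_0+\int_0^t\W(t-s)(f_1+f_2)(s)\,ds$, then
\[
\|\psi\|_{L^\infty_TL^2}+T^{-1/8}\|\psi\|_{L^4_{T,x}}\lesssim\|\psi_0\|+\|f_1\|_{L^1_TL^2}+\|f_2\|_{L^{4/3}_{T,x}} .
\]
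\end{lemma}

\begin{proof}
Let first $f_1=f_2=0$, and let $\psi_0=\sum c_ne^{inx}$ be a trigonometric polynomial of norm one. The $k$th Fourier coefficient of $|\psi(t)|^2$ has modulus
\[
b_k(t)=\Big|\sum_nc_{n+k}\bar c_ne^{-2inkt}\Big|\le1 .
\]
For $k\ne0$, the function $b_k$ has period $\pi/|k|$, and Parseval's identity gives
\[
\int_0^Tb_k^2\,dt\le\Big(T+\frac\pi{|k|}\Big)\sum_n|c_{n+k}c_n|^2 .
\]
Using the first bound for $|k|\le T^{-1/2}$ and the second for the other $k$, we get
\[
\|\psi\|_{L^4_{T,x}}^4\le T(2T^{-1/2}+1)+T+\pi T^{1/2}\lesssim T^{1/2}.
\]
This treats $\psi_0$, and Minkowski's inequality treats $f_1$.

By duality, $\|\int_0^t\W(-s)f_2\,ds\|\lesssim T^{1/8}\|f_2\|_{L^{4/3}_{T,x}}$ for $t\le T$. This gives the $L^\infty_TL^2$ bound for $f_2$. It also shows that $f_2\mapsto\int_0^T\W(t-s)f_2\,ds$ has norm $\lesssim T^{1/4}$ from $L^{4/3}_{T,x}$ to $L^4_{T,x}$.

The Christ--Kiselev lemma (\cite{CK}, \cite[Lemma 2.4]{TaoBook}) reads as follows. Let $X,Y$ be Banach spaces, let $\mathcal K(t,s)$ be continuous with values in $\mathcal L(X,Y)$, and let $1\le q_1<q_2\le\infty$. If $f\mapsto\int_0^T\mathcal K(t,s)f(s)\,ds$ has norm $A$ from $L^{q_1}_TX$ to $L^{q_2}_TY$, then $f\mapsto\int_0^t\mathcal K(t,s)f(s)\,ds$ has norm at most $C(q_1,q_2)A$. We apply it to $\mathcal K=\Pi_N\W(t-s)$ and let $N\to\infty$.
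\end{proof}

The second lemma is a case of Calder\'on's commutator estimate \cite{Cal}. An elementary proof is given in the Appendix.

\begin{lemma}\label{bilinear}
For $E\in W^{1,4}(\T)$ and $b\in L^2(\T)$,
\[
\|P_+(E\,P_-b_x)\|_{L^{4/3}}\le C\|E_x\|_{L^4}\|b\| .
\]
\end{lemma}

\subsection{The gauge transform and its equation}

For $v,g\in L^2_0$ set
\[
p=P_+v,\qquad F=\partial_x^{-1}v,\qquad E=e^{-iF},\qquad z=P_+(Ep),
\]
\[
\mathrm I=-2P_+\big(E\,P_-\partial_x|p|^2\big),\qquad
\mathrm{II}=i\|v\|^2z+P_+\big((E-1)P_+g-iEp\,\partial_x^{-1}g\big).
\]
Thus $v=p+\bar p$, $|E|=1$ and $E_x=-ivE$.

\begin{lemma}\label{gauge}
For every $v\in L^2_0$,
\begin{equation}\label{inverse}
p=e^{iP_+F}\,P_+\big(e^{iP_-F}z\big).
\end{equation}
For every solution of \eqref{v},
\begin{equation}\label{duhamel}
\begin{split}
z(t)&=\W(t)z(0)+\int_0^t\W(t-s)P_+g\,ds+r(t),\\
r(t)&=\int_0^t\W(t-s)(\mathrm I+\mathrm{II})\,ds .
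\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The functions $Ep-z$ and $e^{iP_-F}$ have only frequencies $\le0$. So does their product $e^{-iP_+F}p-e^{iP_-F}z$. Since $e^{-iP_+F}p$ has only frequencies $\ge1$, applying $P_+$ gives \eqref{inverse}.

Integrating \eqref{v} in $x$, we find
\begin{equation}\label{F}
F_t+\H F_{xx}=v^2-\|v\|^2+\partial_x^{-1}g .
\end{equation}
Suppose first that $v$ is a trigonometric polynomial in $x$ whose coefficients are absolutely continuous in $t$. Let $L=\partial_t-i\partial_x^2$. From \eqref{v}, \eqref{F} and the identities $i\H v=p-\bar p$ and $-iE_{xx}=(iv^2-v_x)E$, we obtain
\begin{align*}
Lp&=2pp_x+2P_+\partial_x|p|^2+P_+g,\\
LE&=\big(-2\bar p_x+i\|v\|^2-i\partial_x^{-1}g\big)E,\\
-2iE_xp_x&=-2(p+\bar p)p_xE .
\end{align*}
Now $L(Ep)=E\,Lp+p\,LE-2iE_xp_x$. The terms $pp_x$ cancel, and $p\bar p_x+\bar pp_x=\partial_x|p|^2$. Hence
\begin{equation}\label{key}
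L(Ep)=E\,\Gamma,\qquad\Gamma=-2P_-\partial_x|p|^2+i\|v\|^2p+P_+g-ip\,\partial_x^{-1}g .
\end{equation}
Applying $P_+$ gives $Lz=P_+g+\mathrm I+\mathrm{II}$, which is \eqref{duhamel}.

For a general solution we regularize the solution itself, as in \cite{Kis}. The function $v^N=\Pi_Nv$ solves \eqref{v} with source
\[
g^N=\Pi_Ng+\partial_x\big(\Pi_N(v^2)-(v^N)^2\big),
\]
so it satisfies \eqref{duhamel}. Since $v^N\to v$ in $L^4_{T,x}$, we have $g^N\to g$ in $L^1_TH^{-1}$ and $|p^N|^2\to|p|^2$ in $L^2_{T,x}$. For each $t$, also $p^N\to p$ in $L^2$ and $E^N\to E$ in $H^1$, with bounds uniform in $t$ and $N$. By dominated convergence, $E^N\Gamma^N\to E\Gamma$ in $L^1_TH^{-1}$. So \eqref{duhamel} passes to the limit in $H^{-1}$ for each $t$.
\end{proof}

\section{General Estimates}

Given two pairs $(v_1,g_1)$ and $(v_2,g_2)$, we write $\Delta X=X_1-X_2$ for any quantity $X$ built from them. The choice $v_2=g_2=0$ yields bounds for a single pair.

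\subsection{Estimates at fixed time}

\begin{lemma}\label{fixed}
Let $v_j,g_j\in L^2_0$ with $\|v_j\|\le R$, and put $m=\|v_1\|+\|v_2\|$. Then
\begin{align}
\|\Delta(z-p)\|&\lesssim m\|\Delta v\|,\label{f1}\\
\|\Delta v\|&\lesssim\|\Delta z\|+\|\Delta F\|,\label{f2}\\
\|\Delta\mathrm{II}\|&\lesssim(m^2+\|g_2\|)\|\Delta v\|+m\|\Delta g\| .\label{f3}
\end{align}
If moreover $v_1,v_2\in L^4$, then
\begin{align}
\|\Delta v\|_{L^4}&\lesssim\|\Delta z\|_{L^4}+\|v_2\|_{L^4}\|\Delta v\|,\label{f4}\\
\|\Delta\mathrm I\|_{L^{4/3}}&\lesssim\big(\|v_1\|_{L^4}+\|v_2\|_{L^4}\big)^2\big(\|\Delta v\|_{L^4}+\|v_2\|_{L^4}\|\Delta v\|\big).\label{f5}
\end{align}
\end{lemma}

\begin{proof}
Let $\theta=\|\Delta F\|^{1/2}\|\Delta v\|^{1/2}\le\|\Delta v\|$. By \eqref{agmon}, the functions $E_j$ and $e^{iP_\pm F_j}$ are $\lesssim1$ in $L^\infty$, the differences $\Delta E$ and $\Delta e^{iP_\pm F}$ are $\lesssim\theta$ in $L^\infty$, and
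\[
\|E_j-1\|_{L^\infty}\lesssim\|v_j\|,\qquad\|\partial_x^{-1}g\|_{L^\infty}\lesssim\|g\| .
\]
Subtracting one factor at a time in $z-p=P_+((E-1)p)$ and in $\mathrm{II}$ gives \eqref{f1} and \eqref{f3}.

Doing the same in \eqref{inverse}, and using $\|z_2\|_{L^q}\lesssim\|v_2\|_{L^q}$, gives
\[
\|\Delta v\|_{L^q}\le2\|\Delta p\|_{L^q}\lesssim\|\Delta z\|_{L^q}+\theta\|v_2\|_{L^q},\qquad q=2,4 .
\]
For $q=4$ this implies \eqref{f4}. For $q=2$, Young's inequality applied to $\theta$ yields \eqref{f2}.

Finally, Lemma \ref{bilinear} gives
\[
\|\Delta\mathrm I\|_{L^{4/3}}\lesssim\|E_1\Delta v+v_2\Delta E\|_{L^4}\|p_1\|_{L^4}^2+\|v_2\|_{L^4}\big\||p_1|^2-|p_2|^2\big\| ,
\]
and \eqref{f5} follows by H\"older's inequality.
\end{proof}

\subsection{Estimates on solutions}

\begin{lemma}\label{apriori}
Every solution of \eqref{v} with $T,M\le R$ satisfies
\begin{align}
\|v\|_{L^4_{T,x}}&\lesssim T^{1/8}M,\label{L4}\\
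\|z-\W(t)z(0)\|_{L^\infty_TL^2}&\lesssim T^{3/8}M+\|g\|_{L^1_TL^2}.\label{free}
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{fixed} with $v_2=g_2=0$ gives, at almost every time,
\begin{equation}\label{single}
\|v\|_{L^4}\lesssim\|z\|_{L^4},\qquad\|\mathrm I\|_{L^{4/3}}\lesssim\|v\|_{L^4}^3,\qquad\|\mathrm{II}\|\lesssim\|v\|+\|g\| .
\end{equation}
Also $\|z(0)\|\le M$. By \eqref{duhamel} and Lemma \ref{strichartz}, the continuous function $\ell(\tau)=\|v\|_{L^4_{\tau,x}}$ therefore satisfies
\[
\ell(\tau)\le C\tau^{1/8}\big(M+\ell(\tau)^3\big),\qquad C=C(R).
\]
Define $\tau_0$ by $C\tau_0^{1/8}(R+1)=1/2$. For $\tau\le\tau_0$ the value $\ell(\tau)=1$ is excluded. Since $\ell(0)=0$, we get $\ell(\tau)<1$, and then $\ell(\tau)\le2C\tau^{1/8}M$. Cutting $[0,T]$ into at most $1+R/\tau_0$ intervals of length at most $\tau_0$ proves \eqref{L4}.

It follows that $\|\mathrm I\|_{L^{4/3}_{T,x}}\lesssim T^{3/8}M$ and $\|\mathrm{II}\|_{L^1_TL^2}\lesssim TM+\|g\|_{L^1_TL^2}$. Lemma \ref{strichartz} now gives \eqref{free}.
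\end{proof}

\begin{lemma}[Lipschitz estimates]\label{lipschitz}
Consider two solutions of \eqref{v} with $T,M_1,M_2\le R$, and put $d=\|\Delta v(0)\|+\|\Delta g\|_{L^1_TL^2}$. Then
\begin{align}
\|\Delta v\|_{S_T}&\lesssim d,\label{lip}\\
\|\Delta(v-v^L)\|_{L^\infty_TL^2}&\lesssim(M_1+M_2)\,d .\label{lin}
\end{align}
In particular, a single solution satisfies $\|v-v^L\|_{L^\infty_TL^2}\lesssim M^2$.
\end{lemma}

\begin{proof}
Let $\ell=\|v_1\|_{L^4_{T,x}}+\|v_2\|_{L^4_{T,x}}$ and $\eta=\ell+\|g_2\|_{L^1_TL^2}$. By \eqref{L4}, we have $\eta\lesssim M_1+M_2\lesssim1$. Integrate \eqref{f3} and \eqref{f5} in time, using H\"older's inequality and $\int_0^Tm^2dt\lesssim\ell^2$. Lemma \ref{strichartz} gives
\begin{equation}\label{dr}
\|\Delta r\|_{S_T}\lesssim\eta\|\Delta v\|_{S_T}+(M_1+M_2)\,d .
\end{equation}
We have $\|\Delta z(0)\|\lesssim d$ by \eqref{f1}, and $\|\Delta(v^2)\|_{L^1_TL^2}\lesssim\ell\|\Delta v\|_{L^4_{T,x}}$. Hence \eqref{duhamel} and Duhamel's formula for \eqref{F} imply
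\[
\|\Delta z\|_{S_T}+\|\Delta F\|_{L^\infty_TL^2}\lesssim d+\eta\|\Delta v\|_{S_T}.
\]
By \eqref{f2} and \eqref{f4}, it follows that
\[
\|\Delta v\|_{S_T}\lesssim d+\eta\|\Delta v\|_{S_T}.
\]
This proves \eqref{lip} when $\eta$ is below a threshold depending only on $R$. Since $\eta\lesssim1$, we can always cut $[0,T]$ into $\lesssim1$ intervals on each of which this is the case. Iteration gives \eqref{lip} in general.

Finally, \eqref{duhamel} can be written
\[
P_+(v-v^L)(t)=(p-z)(t)-\W(t)(p-z)(0)+r(t).
\]
As $v-v^L$ is real with zero mean, \eqref{lin} follows from \eqref{f1}, \eqref{dr} and \eqref{lip}.
\end{proof}

\subsection{The Cauchy problem}

\begin{proof}[Proof of Theorem \ref{wp}]
By \eqref{galilei} we may work with \eqref{v}. Uniqueness and Lipschitz dependence will follow from \eqref{lip}, together with the bound \eqref{L2} below.

For existence, let first $v(0)$ and $g$ be trigonometric polynomials in $x$, with $g$ continuous in $t$. For large $N$, solve the ordinary differential equation
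\[
v_t=-\partial_x\big(Dv-\Pi_N(v^2)\big)+g,\qquad D=\H\partial_x=|\partial_x|,
\]
in $\Pi_NL^2_0$. Its solution satisfies
\[
\frac d{dt}\|v\|^2=2\langle g,v\rangle,\qquad
\frac d{dt}\Big(\frac12\langle Dv,v\rangle-\frac13[v^3]\Big)=\langle v,Dg\rangle-\langle v^2,g\rangle .
\]
The first identity shows that it exists on $[0,T]$, with
\begin{equation}\label{L2}
\|v\|_{L^\infty_TL^2}\le\|v(0)\|+\|g\|_{L^1_TL^2}.
\end{equation}
Since $H^{1/4}\subset L^4$, we have $|[v^3]|\le\|v\|\|v\|_{L^4}^2\le C\|v\|^2\|v\|_{H^{1/2}}$. The second identity thus bounds $v$ in $L^\infty_TH^{1/2}$, and the equation bounds $v_t$ in $L^\infty_TH^{-2}$, uniformly in $N$. By Ascoli's theorem, a subsequence converges in $C([0,T];H^{1/4})\subset S_T$. The limit solves \eqref{v} and satisfies \eqref{L2} and the energy identity.

Such data are dense in $L^2_0\times L^1_TL^2_0$. By \eqref{L2} and \eqref{lip}, convergent data give solutions which converge in $S_T$. This yields, for all data, a solution in $C([0,T];L^2)$ satisfying \eqref{L2} and the energy identity.

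For \eqref{damped}, let $u_f$ be the solution of \eqref{BO}. On the unit ball of $L^1_\tau L^2_0$, $\tau\le1$, the map $f\mapsto-\G\G^*u_f$ has size and Lipschitz constant at most $C\tau$, where $C$ depends only on $a$ and on a bound for $\|u_0\|$. For small $\tau$ it has a unique fixed point. By \eqref{energy}, every solution of \eqref{damped} satisfies
\begin{equation}\label{dissip}
\|u(t)-\mu\|^2=\|u_0-\mu\|^2-2\int_0^t\|\G u\|^2ds,\qquad\mu=[u_0].
\end{equation}
So $\|u(t)\|$ does not increase, the source of any solution lies in that unit ball, and the construction can be repeated with a fixed step.
\end{proof}

\section{Control Results}

Fix a closed arc $K\subset\omega$ with $0<|K|<2\pi$, and let $J$ be its open middle third. Then
\begin{equation}\label{drift}
J-\mu t\subset K\qquad\text{whenever }|\mu t|\le|J| .
\end{equation}
The formula
\[
Q\phi=\mathbf 1_J\Big(\phi-\frac1{|J|}\int_J\phi\,dx\Big)
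\]
defines an orthogonal projection of $L^2_0$, and $\|Q\phi\|=\min_{c\in\R}\|\mathbf 1_J(\phi-c)\|$.

We shall use the linear observability inequality behind Theorem A: there is $T_*\in(0,1]$ such that, for $0<T\le T_*$,
\begin{equation}\label{linobs}
\|\phi\|\le C_T\|Q\,\U(t)\phi\|_{L^2_{T,x}},\qquad\phi\in L^2_0 .
\end{equation}
It is proved at the end of Section 5, which does not use the next proposition.

\begin{prop}\label{local}
Given $T>0$ and $\rho>0$, there is $\delta>0$ with the following property. If $[u_0]=[u_1]=\mu$, $|\mu|\le\rho$ and $\|u_0-\mu\|,\|u_1-\mu\|\le\delta$, then some $h\in L^2_{T,x}$ drives $u_0$ to $u_1$ in time $T$.
\end{prop}

\begin{proof}
The uncontrolled flow preserves $\|u-\mu\|$. Taking $h=0$ on an initial interval, we may therefore assume that $T\le T_*$ and $\rho T\le|J|$. By \eqref{linobs}, the self-adjoint operator
\[
\Lambda=\int_0^T\U(-t)\,Q\,\U(t)\,dt
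\]
is coercive on $L^2_0$, hence invertible.

Under \eqref{galilei}, the initial and final states become $v_0,v_*\in L^2_0$, of norm at most $\delta/2$. For $\phi\in L^2_0$ with $\|\phi\|\le2\delta$, let $v$ solve \eqref{v} with $v(0)=v_0$ and $g=Q\,\U(t)\Lambda^{-1}\phi$. Then $v^L(T)=\U(T)(v_0+\phi)$. Thus $v(T)=v_*$ if and only if
\[
\phi=\U(-T)v_*-v_0-\U(-T)(v-v^L)(T).
\]
By \eqref{L2}, $M\le C\delta$. By Lemma \ref{lipschitz}, the last term has norm at most $C\delta^2$ and is $C\delta$-Lipschitz in $\phi$. For small $\delta$, the right side is a contraction of the ball $\|\phi\|\le2\delta$, so it has a fixed point.

The corresponding source $f(x,t)=2g(x+\mu t,t)$ has zero mean, and is supported in $K$ by \eqref{drift}. Put $h=f/a$ on $K$ and $h=0$ elsewhere. Then $h\in L^2_{T,x}$ and $\G h=f$.
\end{proof}

Since $\|u\|^2=[u]^2+\|u-[u]\|^2$, Theorem \ref{control}(i) follows on taking $\rho=1$ and $\delta\le1$.

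\section{The Observability Inequality}

\begin{prop}\label{obs}
For every $R\ge1$ there is $T_0(R)\in(0,1]$ with the following property. For each $T\in(0,T_0(R)]$ there is a constant $C$ such that all solutions of \eqref{v} with $M\le R$ satisfy
\[
M\le C\big(\|Qv\|_{L^2_{T,x}}+\|g\|_{L^1_TL^2}\big).
\]
\end{prop}

\begin{proof}
Suppose that the inequality fails for some $T\le1$. We shall bound $T$ from below in terms of $R$ and $J$.

There are solutions $(v_n,g_n)$ with $0<M_n\le R$ such that $y_n=v_n/M_n$ and $\gamma_n=g_n/M_n$ satisfy
\[
Qy_n\to0\ \text{ in }L^2_{T,x},\qquad\gamma_n\to0\ \text{ in }L^1_TL^2 .
\]
We have $\|y_n(t)\|\le1$, and $\|y_n(0)\|\to1$ by \eqref{L2}. Moreover,
\begin{equation}\label{yn}
\partial_ty_n+\H\partial_x^2y_n=M_n\partial_x(y_n^2)+\gamma_n .
\end{equation}

\emph{Step 1: the weak limit is zero.} This step follows \cite[Proposition 2.8]{LR} and \cite[Section 7]{LLR}. The functions $y_n-\int_0^t\gamma_n\,ds$ are bounded in $L^\infty_TL^2$, and their time derivatives are bounded in $L^\infty_TH^{-2}$. By Ascoli's theorem we may assume that $y_n\to y$ in $C([0,T];H^{-1})$. Then $y_n(t)\rightharpoonup y(t)$ in $L^2_0$ for every $t$.

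On $J\times(0,T)$ we have $y_n=c_n(t)+Qy_n$, where the averages $c_n(t)$ over $J$ are uniformly bounded. Hence, in the sense of distributions on this set,
\[
\partial_xy_n\to0,\qquad\partial_x(y_n^2)=\partial_x\big(2c_nQy_n+(Qy_n)^2\big)\to0 .
\]
So $y_x=0$ there, and $y_t+\H y_{xx}=0$ there by \eqref{yn}. Differentiating in $x$ gives $y_{xxx}=\H y_{xxx}=0$ on $J\times(0,T)$. By continuity in time, $P_+y_{xxx}(t)$ vanishes on $J$ for every $t$.

Convolve $P_+y_{xxx}(t)$ with a mollifier of small support. The result is the boundary value of a function holomorphic in the unit disc and continuous on its closure, and it vanishes on an arc. By Schwarz reflection it is zero. Thus $P_+y(t)=0$, and $y=0$ because $y(t)\in L^2_0$.

Consequently $c_n(t)\to0$ for every $t$, and $\partial_x^{-1}v_n\to0$ in $L^\infty_TL^2$. By dominated convergence and \eqref{agmon},
\begin{equation}\label{weak}
y_n(0)\rightharpoonup0,\qquad\|\mathbf 1_Jy_n\|_{L^2_{T,x}}\to0,\qquad\|E_n-1\|_{L^\infty_{T,x}}\to0 .
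\end{equation}

\emph{Step 2: $y_n$ is close to a free wave.} Since $z_n-p_n=P_+((E_n-1)p_n)$, \eqref{weak} gives $\|z_n-p_n\|_{L^\infty_TL^2}=o(M_n)$. Up to an error $o(M_n)$, we may thus replace $z_n$ by $p_n$ in \eqref{free}. As $y_n$ is real with zero mean, this gives
\begin{equation}\label{close}
\limsup_{n\to\infty}\|y_n-\U(t)y_n(0)\|_{L^\infty_TL^2}\le C_0T^{3/8},
\end{equation}
where $C_0$ depends only on $R$.

\emph{Step 3: the free wave equidistributes.} In the Fourier basis, the operator $A=\frac1T\int_0^T\U(-t)\mathbf 1_J\,\U(t)\,dt$ has entries
\[
A_{jk}=\widehat{\mathbf 1_J}(j-k)\,\frac1T\int_0^Te^{it(j|j|-k|k|)}dt .
\]
The diagonal entries equal $|J|/2\pi$. For $j\ne k$ we have $\big|j|j|-k|k|\big|\ge\max(1,|k|)$, so
\[
\sum_{j\ne k}|A_{jk}|^2\le\frac4{T^2}\sum_k\frac{\|\mathbf 1_J\|^2}{\max(1,k^2)}<\infty .
\]
Thus $A-|J|/2\pi$ is compact. Since $y_n(0)\rightharpoonup0$ and $\|y_n(0)\|\to1$,
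\[
\frac1T\|\mathbf 1_J\,\U(t)y_n(0)\|_{L^2_{T,x}}^2=\langle Ay_n(0),y_n(0)\rangle\longrightarrow\frac{|J|}{2\pi}.
\]
By \eqref{weak} and \eqref{close}, the same limit is at most $C_0^2T^{3/4}$. It suffices to choose $T_0(R)$ so that $C_0^2\,T_0(R)^{3/4}<|J|/2\pi$.
\end{proof}

\begin{proof}[Proof of \eqref{linobs}]
Let $T_*=T_0(1)$. Apply Proposition \ref{obs} with $g=0$ and $v(0)=\varepsilon\phi$, so that $M=\varepsilon\|\phi\|$. By Lemma \ref{lipschitz}, $v=\varepsilon\,\U(t)\phi+O(\varepsilon^2)$ in $L^\infty_TL^2$. Divide by $\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

\section{Stabilization}

\subsection{Decay on bounded sets and control of large data}

Let $u$ solve \eqref{damped} with $\|u_0\|\le\rho$. Put $\mu=[u_0]$, and define $v,g$ by \eqref{galilei} with $f=-\G\G^*u$. For $T\le1$ we have $M\le R:=1+(1+\|\G\|^2)\rho$.

Fix $T\le T_0(R)$ with $\rho T\le|J|$. By \eqref{drift} and the minimizing property of $Q$,
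\[
\|Qv(t)\|\le\Big\|\mathbf 1_K\Big(u(t)-\int_\T au(t)\,dx\Big)\Big\|\le\frac{\|\G u(t)\|}{\min_Ka}.
\]
Also $\|g(t)\|\le\|\G\|\,\|\G u(t)\|$ and $\|u_0-\mu\|\le2M$. Proposition \ref{obs} therefore gives
\begin{equation}\label{dampedobs}
\|u_0-\mu\|^2\le C\int_0^T\|\G u\|^2dt ,
\end{equation}
where $T$ and $C>2$ depend only on $\rho$ and $a$. By \eqref{dissip},
\[
\|u(T)-\mu\|^2\le(1-2/C)\|u_0-\mu\|^2 .
\]
Since $\|u(t)\|$ does not increase, we can iterate, and we obtain
\begin{equation}\label{decay}
\|u(t)-\mu\|\le C_\rho e^{-\lambda_\rho t}\|u_0-\mu\|,\qquad t\ge0,\quad\|u_0\|\le\rho,
\end{equation}
with $\lambda_\rho>0$.

\begin{proof}[Proof of Theorem \ref{control}(ii)]
Take $\delta$ from Proposition \ref{local}, with time $1$ and the given $\rho$. By \eqref{decay}, there is $\tau=\tau(\rho)$ such that the control $h=-\G^*u$ brings $u_0$ within $\delta$ of $\mu$ at time $\tau$, and such that the feedback built from $a(-x)$ does the same for $u_1(-x)$.

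The change of variables $(x,t)\mapsto(-x,\tau-t)$ preserves \eqref{BO} up to the sign of the source. It turns the second trajectory into one which is controlled through $\G$, starts within $\delta$ of $\mu$, and ends at $u_1$. Proposition \ref{local} joins the two pieces, so $T=2\tau+1$ works.
\end{proof}

\subsection{A rate independent of the data}\label{rate}

To remove the dependence of $\lambda_\rho$ on $\rho$, we need a linear inequality which is uniform in the mean. Let $\U_\mu(t)\phi=(\U(t)\phi)(\cdot+\mu t)$. The proof combines a simple case of Tur\'an's lemma \cite{Tur} with a Fourier transform in time, as in \cite{BZ}. In this subsection, constants depend only on $a$.

\begin{lemma}\label{uniform}
There are $T_1$ and $C$ such that $\|\phi\|\le C\|\G\,\U_\mu(t)\phi\|_{L^2_{T_1,x}}$ for all $\mu\in\R$ and $\phi\in L^2_0$.
\end{lemma}

\begin{proof}
Let $\psi$ be a trigonometric polynomial with at most nine frequencies, let $j$ be one of them, and let $\alpha=|J|/8$. For each other frequency $k$, apply the operator
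\[
\psi\mapsto\psi(\cdot+s)-e^{iks}\psi,\qquad s=\frac\alpha{j-k}.
\]
It removes the mode $k$ and multiplies the mode $j$ by a number of modulus $|e^{i\alpha}-1|>0$. At the end only the mode $j$ is left. The total shift is at most $|J|$, so taking the $L^2$ norm over $J$ gives $|\widehat\psi(j)|\le C\|\mathbf 1_K\psi\|$. Applying this to $\psi-\int_\T a\psi\,dx$, we get
\begin{equation}\label{turan}
\|\psi\|\le C\|\G\psi\|\quad\text{if $[\psi]=0$ and $\psi$ has at most eight frequencies.}
\end{equation}

Take $\chi\in\mathcal S(\R)$ with $\|\chi\|_{L^2(\R)}=1$ and $\widehat\chi$ supported in $[0,1]$. The Fourier transform in time of $\chi(t)\,\U_\mu(t)\phi$ is
\[
\sum_{k\ne0}\widehat\chi(\sigma+k|k|-\mu k)\,\widehat\phi(k)e^{ikx}.
\]
For fixed $\sigma$ and $\pm k>0$, a nonzero term requires $(k\mp\mu/2)^2$ to lie in a given interval of length one. This allows at most four values of $k$ of each sign. Thus \eqref{turan} and Plancherel's theorem give
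\[
\|\phi\|^2\le C\int_\R|\chi(t)|^2\,\|\G\,\U_\mu(t)\phi\|^2dt .
\]
For large $T_1$, the times $|t|>T_1/2$ contribute at most $\|\phi\|^2/2$ to the right side. Absorb this part and replace $\phi$ by $\U_\mu(T_1/2)\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Suppose first that $\varepsilon=\|u_0-\mu\|\le1$, with $\mu=[u_0]$ arbitrary. Since $\G u=\G(u-\mu)$, we have $M\le C\varepsilon$ on $[0,T_1]$. Lemma \ref{lipschitz} gives
\[
\|u-\mu-\U_\mu(t)(u_0-\mu)\|_{L^\infty_{T_1}L^2}=2\|v-\U(t)v(0)\|_{L^\infty_{T_1}L^2}\le C\varepsilon^2+C\|\G u\|_{L^2_{T_1,x}} .
\]
Lemma \ref{uniform} then yields $\varepsilon\le C\varepsilon^2+C\|\G u\|_{L^2_{T_1,x}}$. Hence there is $\varepsilon_1>0$ such that, for $\varepsilon\le\varepsilon_1$, inequality \eqref{dampedobs} holds with $T=T_1$ and a constant depending only on $a$. As before, such solutions satisfy
\[
\|u(t)-\mu\|\le C_1e^{-\lambda t}\|u_0-\mu\| ,
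\]
where $C_1\ge1$ and $\lambda>0$ depend only on $a$.

By \eqref{decay}, there is a time $t_\rho$ at which every solution with $\|u_0\|\le\rho$ satisfies $\|u-\mu\|\le\varepsilon_1$. Together with \eqref{dissip}, this gives
\[
\|u(t)-\mu\|\le C_1e^{\lambda t_\rho}e^{-\lambda t}\|u_0-\mu\|,\qquad t\ge0 .
\]
The best constant in front of $e^{-\lambda t}$ on the ball $\|u_0\|\le\rho$ is thus finite, and it is nondecreasing in $\rho$.
\end{proof}

\appendix
\section{The Bilinear Estimate}

\begin{proof}[Proof of Lemma \ref{bilinear}]
We use Green's formula in the manner of classical Littlewood--Paley theory. The map $(E,b)\mapsto P_+(E\,P_-b_x)$ is continuous from $H^1\times L^2$ to $H^{-1}$. We may therefore assume that $E$ and $b$ are trigonometric polynomials, and test against a third one, $\phi$.

Put $w=P_+E_x$, $\psi=P_+\phi$ and $\beta=\overline{P_-b}$. These functions have only positive frequencies. They extend to holomorphic functions of $x+iy$, $y>0$, which decay exponentially as $y\to\infty$. Let $d\nu=4y\,dy\,dx/2\pi$ on $\T\times(0,\infty)$. Since $\int_0^\infty4ye^{-2ny}dy=n^{-2}$, we have $\int|\beta'|^2d\nu=\|\beta\|^2$ and
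\[
\langle P_+(E\,P_-b_x),\phi\rangle=-\sum_{n,k\ge1}\frac k{n+k}\,\widehat w(n+k)\,\overline{\widehat\beta(k)\widehat\psi(n)}=-\int w'\,\overline{\beta'\psi}\,d\nu .
\]
By the Cauchy--Schwarz inequality, M.~Riesz's theorem and homogeneity, it remains to show that
\[
\int|\psi w'|^2d\nu\le2\qquad\text{when }\|w\|_{L^4}=\|\psi\|_{L^4}=1 .
\]
Let $B=|w|^2+|\psi|^2$. Then $(\partial_x^2+\partial_y^2)B=4(|w'|^2+|\psi'|^2)$, so
\[
(\partial_x^2+\partial_y^2)(B^2)\ge2B\,(\partial_x^2+\partial_y^2)B\ge8|\psi w'|^2 .
\]
Integrating against $\nu$, with two integrations by parts in $y$, we conclude that
\[
8\int|\psi w'|^2d\nu\le4\|B(\cdot,0)\|^2\le16 .\qedhere
\]
\end{proof}

\end{document}
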